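\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{re}[theorem]{Remark}
\newtheorem{no}[theorem]{Notation}
\numberwithin{equation}{section}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\rad}{rad}

\begin{document}
\title{Widths of weighted Besov embeddings:\\ one argument for all cases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the sharp estimates of Zhang and Fang for the
approximation, Kolmogorov and Gelfand numbers of embeddings of Besov
spaces with general weights. One geometric series handles all three
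quantities and every range of parameters, the quasi-Banach range
included. The finite-dimensional estimates that enter are proved as
well. At the end we treat perturbed polynomial weights at the threshold
of compactness without using entropy numbers.
\end{abstract}

\section{Introduction}
Zhang and Fang \cite{ZF13} found the order of the approximation,
Kolmogorov and Gelfand numbers of the embedding
\begin{equation}\label{emb}
B_{p_1,q_1}^{s_1}(\R^d,w)\hookrightarrow B_{p_2,q_2}^{s_2}(\R^d)
\end{equation}
for the weights of K\"uhn, Leopold, Sickel and Skrzypczak \cite{KLSS06}.
Their main result, Theorems 2.10--2.12 of the arXiv version, consists of
32 formulas. For approximation numbers with $p_1<2<p_2$ they use operator
ideals in one range, a three-part splitting due to Skrzypczak and
Vyb\'iral \cite{SV09} in another, and a further argument at the endpoint.
For the remaining cases they adapt several proofs written for polynomial
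weights \cite{Sk05,ZF12,ZFH11}.

Here all the formulas come from one computation, which rests on two
observations. First, smoothness and weight play symmetric roles, so it
does not matter which of them determines the rate. Second, in every case
the finite-dimensional widths obey pure power bounds of the same form,
valid for \emph{all} ranks and dimensions, with an exponent that may be
chosen freely in an open interval. Consequently the embedding need not be
cut into ranges, and neither operator ideals nor the sharp logarithmic
estimates of \cite{GG84,FPRU} are needed.

As in \cite{ZF13}, the standing assumptions are
\[
-\infty<s_2<s_1<\infty,\qquad 0<p_1,p_2,q_1,q_2\le\infty,\qquad
\delta=s_1-s_2-d\Big(\frac1{p_1}-\frac1{p_2}\Big)>0 .
\]

The result is Theorem \ref{main}, and the computation is Proposition
\ref{sum}. We quote the wavelet description of weighted Besov spaces and
a few textbook facts, chiefly Chevet's inequality and the Sauer--Shelah
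lemma. No estimate of widths is quoted. The discretization method is due
to Maiorov \cite{Ma75}, and our blocks are those of
\cite{KLSS06,Sk05,ZF13}. Letting the ranks decay geometrically away from
a dominant block is a known device of this method; Vasil'eva \cite{Va20}
uses it for two-parameter families of blocks. Our contribution is the
formulation in which one application of it suffices.

\begin{no}
We write $A\preceq B$, or $B\succeq A$, if $A\le CB$ with $C$ depending
only on the weight and on fixed exponents, and $A\sim B$ if
$A\preceq B\preceq A$. Spaces are complex unless stated otherwise. The
conjugate exponent is defined by $1/p'=\max(0,1-1/p)$ for
$0<p\le\infty$.
\end{no}

\begin{definition}
For a bounded operator $T:X\to Y$ between quasi-Banach spaces, the $k$th
approximation, Kolmogorov and Gelfand numbers are
\begin{gather*}
a_k(T)=\inf_{\operatorname{rank}A<k}\|T-A\|,\qquad
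d_k(T)=\inf_{\dim F<k}\ \sup_{\|x\|\le1}\ \inf_{y\in F}\|Tx-y\|,\\
c_k(T)=\inf_{\operatorname{codim}E<k}\|T|_E\| .
\end{gather*}
Here $A:X\to Y$ is bounded and linear, and $F\subset Y$, $E\subset X$ are
closed subspaces.
\end{definition}

The symbol $\sigma_k$ stands for any one of $a_k,d_k,c_k$. The following
properties are immediate from the definition; cf.\ \cite{Pie78,Pin85}.
\begin{enumerate}
\item[]{\bf(S1)} $\|T\|=\sigma_1(T)\ge\sigma_2(T)\ge\cdots$, and
$\sigma_k(T)=0$ if $\operatorname{rank}T<k$.
\item[]{\bf(S2)} $\sigma_{m+k-1}(S+T)^\rho\le\sigma_m(S)^\rho+\sigma_k(T)^\rho$
if $\|\cdot\|_Y^\rho$ is subadditive.
\item[]{\bf(S3)} $\sigma_k(RTS)\le\|R\|\,\sigma_k(T)\,\|S\|$.
\item[]{\bf(S4)} $\max(c_k(T),d_k(T))\le a_k(T)$.
\end{enumerate}

Section 2 describes the spaces and states the theorem, and Section 3
proves it. Section 4, which is not needed for that proof, concerns
polynomial weights and their perturbations.

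\section{Widths of weighted Besov spaces}
\subsection{Weights and spaces}
\begin{definition}
The class $\mathcal W_1$ consists of the smooth functions
$w:\R^d\to(0,\infty)$ such that $|D^\mu w|\le C_\mu w$ for each
multi-index $\mu$, and $w(x)\le Cw(y)(1+|x-y|)^a$ for some $C,a\ge0$ and
all $x,y$. For such $w$, the space $B^s_{p,q}(\R^d,w)$ consists of the
tempered distributions $f$ for which the quasi-norm
$\|wf\,|\,B^s_{p,q}(\R^d)\|$ is finite.
\end{definition}

\subsection{Passage to sequence spaces}
We index an orthonormal Daubechies basis of $L_2(\R^d)$ by triples
$(j,e,\nu)$. Here $j\in\N_0$ is the level, $\nu\in\Z^d$ is the
translation, and the type $e$ takes $2^d$ values for $j=0$ and $2^d-1$
values for $j\ge1$. Let $\ell_q(2^{js}\ell_p(w))$ be the sequence space
with quasi-norm
\[
\Big(\sum_{j\ge0}2^{jsq}\Big(\sum_{e,\nu}
|x_{j,e,\nu}\,w(2^{-j}\nu)|^p\Big)^{q/p}\Big)^{1/q},
\]
with suprema in place of sums for infinite exponents.

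\begin{prop}[Haroske and Triebel \cite{HT05}]
Let $s\in\R$, $0<p,q\le\infty$ and $w\in\mathcal W_1$. For all
sufficiently smooth Daubechies wavelets, the coefficient map is an
isomorphism of $B^s_{p,q}(\R^d,w)$ onto
$\ell_q(2^{j(s+d/2-d/p)}\ell_p(w))$.
\end{prop}

Use one basis for both spaces in \eqref{emb}, and multiply level $j$ by
$2^{j(s_2+d/2-d/p_2)}$. By (S3), the numbers $\sigma_k$ of \eqref{emb}
are equivalent to those of
\begin{equation}\label{seq}
\id:\ X=\ell_{q_1}(2^{j\delta}\ell_{p_1}(w))\longrightarrow
Y=\ell_{q_2}(\ell_{p_2}).
\end{equation}

\subsection{The main assertion}
\begin{definition}
A measurable $\varphi:[1,\infty)\to(0,\infty)$ is in the class
$\mathcal V$ if
\[
\underline\varphi(r)=\inf_{s\ge1}\frac{\varphi(rs)}{\varphi(s)}
\qquad\text{and}\qquad
\overline\varphi(r)=\sup_{s\ge1}\frac{\varphi(rs)}{\varphi(s)}
\]
are positive, finite and measurable on $[1,\infty)$. Its indices are
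\[
\beta_\varphi=\sup_{r>1}\frac{\log\underline\varphi(r)}{\log r},\qquad
\alpha_\varphi=\inf_{r>1}\frac{\log\overline\varphi(r)}{\log r}.
\]
A weight $w$ is in $\mathcal W_2$, with associated function
$\varphi\in\mathcal V$, if $w(x)\sim\varphi(\max(1,|x|))$.
\end{definition}

Each formula of \cite{ZF13} assumes either $\alpha_\varphi<\delta$ or
$\delta<\beta_\varphi$. Let $\Phi$ be the slower and $\Psi$ the faster of
the functions $\varphi(r)$ and $r^\delta$, that is,
\[
(\Phi(r),\Psi(r))=
\begin{cases}
(\varphi(r),\,r^\delta)&\text{if }\alpha_\varphi<\delta,\\
(r^\delta,\,\varphi(r))&\text{if }\delta<\beta_\varphi .
\end{cases}
\]
Both indices of $r^\delta$ equal $\delta$, so $\alpha_\Phi<\beta_\Psi$ in
either case. We define a pair $(\gamma,\tau)$ by the table
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c}
 & a_k & d_k & c_k\\ \hline
p_2\le p_1 & (\lambda,\lambda)&(\lambda,\lambda)&(\lambda,\lambda)\\
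p_1<p_2\le2 & (0,0)&(0,0)&(\lambda,\frac{\theta_1}{p_1'})\\
2\le p_1<p_2 & (0,0)&(\lambda,\frac{\theta}{p_2})&(0,0)\\
p_1<2<p_2 & (\frac1t-\frac12,\frac1t)&(\frac1{p_2}-\frac12,\frac1{p_2})
&(\frac12-\frac1{p_1},\frac1{p_1'})
\end{array}
\]
in which
\[
\lambda=\frac1{p_2}-\frac1{p_1},\quad t=\min(p_1',p_2),\quad
\theta=\frac{1/p_1-1/p_2}{1/2-1/p_2},\quad
\theta_1=\frac{1/p_1-1/p_2}{1/p_1-1/2}.
\]
If $p_1<p_2$ and $\tau>0$, we also put $\kappa=1-\gamma/\tau$. This
number equals $t/2$ for $a_k$, $p_2/2$ for $d_k$ and $p_1'/2$ for $c_k$,
and $1<\kappa<\infty$.

\begin{theorem}[Zhang and Fang]\label{main}
Let $w\in\mathcal W_1\cap\mathcal W_2$ have the associated function
$\varphi$, and let $\alpha_\varphi<\delta$ or $\delta<\beta_\varphi$.
The numbers $\sigma_k\in\{a_k,d_k,c_k\}$ of the embedding \eqref{emb}
satisfy
\begin{enumerate}
\item[$(i)$] $\sigma_k\sim k^{\gamma}\,\Phi(k^{1/d})^{-1}$ \ if
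$\beta_\Phi>d\tau$;
\item[$(ii)$] $\sigma_k\sim\Phi(k^{\kappa/d})^{-1}$ \ if $p_1<p_2$ and
$0<\beta_\Phi\le\alpha_\Phi<d\tau$.
\end{enumerate}
\end{theorem}

\begin{re}
With the two choices of $\Phi$, the three columns of the table give all
cases of Theorems 2.10, 2.11 and 2.12 of \cite{ZF13}, respectively. The
condition $\tilde p<p_2$ imposed there when $p_2<p_1$ is our
$\beta_\Phi>d\lambda$. The orders do not involve $q_1,q_2$. They
therefore carry over to Triebel--Lizorkin spaces, through
$B^s_{p,\min(p,q)}\hookrightarrow F^s_{p,q}\hookrightarrow
B^s_{p,\max(p,q)}$.
\end{re}

\section{Widths of sequence space embeddings}
\subsection{Reduction to one block}
We begin with two lemmata. The first is a standard fact of regular
variation; cf.\ \cite{BGT}.

\begin{lemma}\label{pot}
If $\varphi\in\mathcal V$, $b<\beta_\varphi$ and $a>\alpha_\varphi$, then
$r^b\preceq\varphi(rs)/\varphi(s)\preceq r^a$ for $r,s\ge1$.
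In particular $\beta_\varphi\le\alpha_\varphi$, and
$\varphi(r)\sim\varphi(s)$ when $r\sim s$.
\end{lemma}
\begin{proof}
The function
$h(z)=\sup_{s\ge1}|\log\varphi(e^zs)-\log\varphi(s)|$ is finite and
measurable, and $h(z\pm z')\le h(z)+h(z')$ for $z\ge z'\ge0$. It is
bounded on some set of positive measure. By Steinhaus' theorem the
differences of that set fill a neighbourhood of $0$. So $h$ is bounded
near $0$, and hence on bounded intervals. Now choose $r_0>1$ with
$\overline\varphi(r_0)\le r_0^a$, and write $r=r_0^nr_1$ with
$1\le r_1<r_0$. Then
$\varphi(rs)/\varphi(s)\le r_0^{na}\,\overline\varphi(r_1)\preceq r^a$.
The same argument with $\underline\varphi$ gives the lower bound.
\end{proof}

Write $\sigma_n^N(p,q)=\sigma_n(\id:\ell_p^N\to\ell_q^N)$ and
$\sigma_n^N=\sigma_n^N(p_1,p_2)$. The second lemma is a weak form of the
classical estimates \cite{Ka77,Gl83,GG84,Pie78,Vy08} which the earlier
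proofs take as input. We prove it in Subsection \ref{balls}.

\begin{lemma}\label{fin}
Let $n,N\in\N$.
\begin{enumerate}
\item[$(i)$] $\sigma_n^N\preceq n^\gamma(N/n)^u$ for each $u>\tau$, and
also for $u=\tau$ if $\tau>0$.
\item[$(ii)$] $\sigma_n^N\succeq n^\gamma$ for $N\ge100n$. If $p_1<p_2$
and $\tau>0$, then $\sigma_n^N\succeq1$ for $N\ge100n^\kappa$.
\end{enumerate}
\end{lemma}

\begin{prop}\label{sum}
Let $w$ be as in Theorem \ref{main}. Suppose that there are
$\gamma_0\in\R$, $\kappa_0>0$ and an open interval
$J\supset[\beta_\Phi,\alpha_\Phi]$ such that
\begin{align}
\sigma_n^N&\preceq n^{\gamma_0}\,(N/n^{\kappa_0})^{u/d}
&&\text{for each $u\in J$ and all $n,N$},\label{up}\\
\sigma_n^N&\succeq n^{\gamma_0}&&\text{for }N\ge100n^{\kappa_0}.\label{low}
\end{align}
Then $\sigma_k(\id:X\to Y)\sim k^{\gamma_0}\,\Phi(k^{\kappa_0/d})^{-1}$.
\end{prop}

\begin{proof}
{\tt Step 1}.\quad The blocks. Divide level $j$ into blocks $I_{j,i}$,
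$i\in\N_0$, given by $|\nu|\le2^j$ for $i=0$ and by
$2^{j+i-1}<|\nu|\le2^{j+i}$ for $i\ge1$. By Lemma \ref{pot}, the weight
$2^{j\delta}w(2^{-j}\nu)$ is equivalent to
$\omega_I=2^{j\delta}\varphi(2^i)$ on $I=I_{j,i}$. Give this block the
label $(m,l)=(i,j)$ if $\Phi=\varphi$, and $(m,l)=(j,i)$ otherwise. In
both cases
\[
|I|\sim2^{(m+l)d},\qquad \omega_I=\Phi(2^m)\Psi(2^l).
\]
Let $P_I:X\to Y$ be the coordinate projection onto $I$. Since $I$ lies
in one level, (S3) gives
\begin{equation}\label{block}
\sigma_n(P_I)\sim\omega_I^{-1}\sigma_n^{|I|}.
\end{equation}
Fix $k$. Let $M$ be the least integer for which the block $I_*$ labelled
$(M,0)$ has at least $100k^{\kappa_0}$ elements. Then
$2^{Md}\sim k^{\kappa_0}$, so the asserted order is that of
$Q=k^{\gamma_0}/\Phi(2^M)$. Put
\[
\Delta_I=|m-M|+l .
\]
For each $c>0$ the sum $\sum_I2^{-c\Delta_I}$ is bounded independently of
$M$.

{\tt Step 2}.\quad The upper estimate. Choose $\eta>0$ so small that
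$u_-=\beta_\Phi-2\eta$ and $u_+=\alpha_\Phi+2\eta$ lie in $J$, and
$u_++\eta<\beta_\Psi$. For a given block take $u=u_-$ if $m\ge M$, and
$u=u_+$ if $m<M$. Lemma \ref{pot} gives
$\Phi(2^m)\succeq\Phi(2^M)2^{u(m-M)+\eta|m-M|}$ and
$\Psi(2^l)\succeq2^{(u+\eta)l}$. Thus
\begin{equation}\label{weight}
\omega_I\succeq\Phi(2^M)\,2^{u(m+l-M)}\,2^{\eta\Delta_I}.
\end{equation}
Choose $\varepsilon>0$ with
$\varepsilon|\gamma_0-\kappa_0u_\pm/d|\le\eta/2$, and set
\[
n_I=\lceil k\,2^{-\varepsilon\Delta_I}\rceil .
\]
Since $1\le k/n_I\le2^{\varepsilon\Delta_I}$, hypothesis \eqref{up}
yields
\begin{equation}\label{size}
\sigma_{n_I}^{|I|}\preceq n_I^{\gamma_0-\kappa_0u/d}\,2^{u(m+l)}
\preceq k^{\gamma_0}\,2^{u(m+l-M)}\,2^{\eta\Delta_I/2}.
\end{equation}
Dividing \eqref{size} by \eqref{weight}, we obtain
$\sigma_{n_I}(P_I)\preceq Q\,2^{-\eta\Delta_I/2}$ for every block. Also
$\sum_I(n_I-1)<Lk$ for an integer $L$ independent of $k$. With
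$\rho=\min(1,p_2,q_2)$ it follows that
\[
\sigma_{Lk}(\id)^\rho\le\sum_I\sigma_{n_I}(P_I)^\rho\preceq Q^\rho .
\]
Here (S2) is applied to the finitely many blocks with $n_I>1$ and to the
projection $P$ onto all the others. The latter satisfies
$\|P\|^\rho\le\sum_{n_I=1}\|P_I\|^\rho$ by the definition of $Y$. The
case $k=1$ shows that $\id$ is bounded. By (S1) and Lemma \ref{pot}, the
estimate extends from the multiples of $L$ to all indices.

{\tt Step 3}.\quad The lower estimate. By (S3), \eqref{block} and
\eqref{low}, we have $\sigma_k(\id)\ge\sigma_k(P_{I_*})\succeq Q$.
\end{proof}

\subsection{Proof of the main assertion}
We apply Proposition \ref{sum} to \eqref{seq}. In case (i) take
$(\gamma_0,\kappa_0)=(\gamma,1)$ and $J=(d\tau,\infty)$. Both hypotheses
are then stated in Lemma \ref{fin}.

In case (ii) take $(\gamma_0,\kappa_0)=(0,\kappa)$ and $J=(0,d\tau)$.
Lemma \ref{fin} gives \eqref{low} and
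$\sigma_n^N\preceq(N/n^\kappa)^\tau$. As $p_1<p_2$, we also have
$\sigma_n^N\le1$. Hence
$\sigma_n^N\preceq\min(1,N/n^\kappa)^\tau\le(N/n^\kappa)^{u/d}$ for
$u\in J$, which is \eqref{up}.\qed

\subsection{Proof of Lemma \ref{fin}}\label{balls}
Write $p=p_1$ and $q=p_2$. By (S3), $\sigma_n^N(p,q)$ is nondecreasing in
$N$ and $p$, and nonincreasing in $q$. The Hahn--Banach theorem, together
with the identity $\sup_{\|x\|_p\le1}|\langle x,z\rangle|=\|z\|_{p'}$,
gives
\begin{equation}\label{dual}
d_n^N(p,q)=c_n^N(q',p')\qquad(p>0,\ q\ge1).
\end{equation}

\noindent{\tt Step 1}.\quad A Gaussian matrix. We claim that
\begin{equation}\label{gauss}
a_n^N(v',v)+c_n^N(v',2)\preceq\xi:=N^{1/v}n^{-1/2}\qquad(2<v<\infty).
\end{equation}
Both numbers are at most $1$. So it suffices to prove this for $\xi\le1$
and with index $n+1$ on the left. Real matrices may be used, since
complexification costs at most a factor $2$.

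For a bounded set $K$ put $\rad K=\sup_{x\in K}\|x\|_2$ and
$W(K)=\E\sup_{x\in K}\langle g,x\rangle$, where $g$ is a standard
Gaussian vector. Chevet's inequality \cite[Section 8.7]{Ve18} states that,
for an $n\times N$ standard Gaussian matrix $G$ and bounded sets
$K\subset\R^N$, $K'\subset\R^n$,
\[
\E\sup_{x\in K,\,y\in K'}\langle Gx,y\rangle
\preceq W(K')\rad K+W(K)\rad K' .
\]
For $R>0$ take $K=\{x\in\R^N:\|x\|_2\le1,\ \|x\|_{v'}\le R\}$. Then
$W(K)\le R\,\E\|g\|_v\preceq RN^{1/v}$. Consider the seminorm
$[B]=\sup_{x,y\in K}\langle Bx,y\rangle$ on matrices. Let $H$ be an
independent copy of $G$. The matrices $U=(G+H)/\sqrt2$ and
$V=(G-H)/\sqrt2$ are again independent and standard Gaussian, and
$G^TG-H^TH=U^TV+V^TU$. Jensen's inequality, followed by Chevet's
inequality for $V$, gives
\[
\E[G^TG-n\,\id]\le2\,\E[U^TV]\preceq\E W(UK)+W(K)\,\E\rad(UK).
\]
Here $\E W(UK)=W(K)\,\E\|g\|_2\le\sqrt n\,W(K)$, with $g$ in $\R^n$.
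Chevet's inequality for $U$ gives $\E\rad(UK)\preceq\sqrt n+W(K)$. So
some matrix $A=G^TG/n$, of rank at most $n$, satisfies
\[
[\id-A]\le C_v\,(R\xi+R^2\xi^2).
\]
For $R=1$ the left side is $\|\id-A:\ell_{v'}^N\to\ell_v^N\|$, which
gives the first bound. For $R=c/\xi$ with $C_v(c+c^2)<1$, no $x\in K$
with $\|x\|_2=1$ lies in $\ker A$. Thus $\|x\|_2\le R^{-1}\|x\|_{v'}$ on
$\ker A$, which gives the second.

\medskip\noindent{\tt Step 2}.\quad Proof of (i). By (S1) we may assume
$n\le N$. The bound for one $u$ then implies it for all larger $u$. The
entries of the table with $\gamma=\tau$ follow from $\|\id\|=N^\tau$.

Let $p<q\le2$, and take $r\in(1,2)$ with $r\ge p$. For $x\ne0$ the
function $z\mapsto\log\|x\|_{1/z}$ is convex, by H\"older's inequality.
Its slope over $[\frac12,\frac1r]$ is therefore at most its slope over
$[\frac1q,\frac1p]$. This says that
$\|x\|_q/\|x\|_p\le(\|x\|_2/\|x\|_r)^\vartheta$ with
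$\vartheta=\frac{1/p-1/q}{1/r-1/2}$. By \eqref{gauss},
\[
c_n^N(p,q)\le c_n^N(r,2)^\vartheta\preceq n^{1/q-1/p}(N/n)^{\vartheta/r'}.
\]
If $p>1$, take $r=p$. If $p\le1$, take $r$ close to $1$, which makes
$\vartheta/r'$ as small as we wish. This proves the Gelfand entry of the
second row and, by \eqref{dual}, the Kolmogorov entry of the third.

In the fourth row use $c_n^N(p,q)\le c_n^N(p,2)$,
$d_n^N(p,q)\le d_n^N(2,q)$ and $a_n^N(p,q)\le a_n^N(t',t)$. In view of
\eqref{gauss}, only $t=\infty$ remains. There we need
$a_n^N(1,\infty)\preceq n^{-1/2}(N/n)^u$ for each $u>0$. If $n^2\le4N$,
then $N\le4(N/n)^2$, and \eqref{gauss} with large $v$ suffices. Otherwise
$n>4$, and by Bertrand's postulate there is an odd prime $m$ with
$n/2\le m<n$. Consider the $m^2\ge N$ unit vectors
\[
m^{-1/2}\big(e^{2\pi\mathrm i(az^2+bz)/m}\big)_{z\in\Z/m\Z},
\qquad a,b\in\Z/m\Z .
\]
Their mutual inner products are normalized Gauss sums, of modulus $0$ or
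$m^{-1/2}$. The Gram matrix $A$ of any $N$ of them has rank less than
$n$, and $\|\id-A:\ell_1^N\to\ell_\infty^N\|\le m^{-1/2}$.

\medskip\noindent{\tt Step 3}.\quad Flat test vectors. From now on
$N\ge100n$. Let $F\subset\C^N$ have dimension less than $n$, and put
$E=F^\perp$. Assign to $y\in F$ the pattern in $\{\pm1\}^N$ which is $+1$
exactly where $\operatorname{Re}y_i>0$. Any $2n+1$ coordinates satisfy a
real relation $\sum b_i\operatorname{Re}y_i=0$ on $F$, with some $b_i>0$.
On these coordinates, the pattern which is $+1$ exactly where $b_i>0$
cannot occur. By the Sauer--Shelah lemma \cite[Section 8.3]{Ve18}, a
family that omits a pattern on every set of $2n+1$ coordinates has at
most $(eN/2n)^{2n}$ members. For $N\ge100n$ this is less than $e^{N/8}$.

By Hoeffding's inequality, a random sign vector differs from a given one
in fewer than $N/4$ places with probability at most $e^{-N/8}$. Hence
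some $x\in\{\pm1\}^N$ differs from every pattern in at least $N/4$
places, and so
\begin{equation}\label{flatd}
\|x-y\|_r\ge(N/4)^{1/r}\qquad(y\in F,\ 0<r\le\infty).
\end{equation}
For $r=1$ the Hahn--Banach theorem provides $z\in E$ with
$\|z\|_\infty=1$ and $\|z\|_1\ge|\langle x,z\rangle|\ge N/4$. At least
$N/8$ coordinates of $z$ have modulus at least $1/8$. Thus
\begin{equation}\label{flatc}
z\in E,\qquad\|z\|_r\sim N^{1/r}\qquad(0<r\le\infty).
\end{equation}
These two vectors show that, for all $p$ and $q$,
\begin{equation}\label{l1}
\min\big(c_n^N(p,q),\,d_n^N(p,q)\big)\succeq N^{1/q-1/p}.
\end{equation}

\noindent{\tt Step 4}.\quad A peaked test vector, and proof of (ii). Let
$\Pi$ be the orthogonal projection onto $F$. Its trace is less than $n$,
so $\|\Pi e_i\|_2^2\le n/N$ for some unit coordinate vector $e_i$. The
vector $y=e_i-\Pi e_i$ lies in $E$, and $y_i\ge1/2$. Moreover
$\|y\|_p\le1$ if $p\ge2$, while
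$\|y\|_p\preceq1+N^{1/p-1/2}(n/N)^{1/2}$ if $p<2$. Hence, for all $p$ and
$q$,
\begin{equation}\label{l2}
c_n^N(p,q)\succeq\min(1,N^{1-1/p}n^{-1/2}),\qquad
d_n^N(p,q)\succeq\min(1,N^{1/q}n^{-1/2}).
\end{equation}
The second bound follows from the first by \eqref{dual} if $q\ge1$, and
from the case $q=1$ if $q<1$.

For $N=100n$, the bounds \eqref{l1} and \eqref{l2} give every exponent
$\gamma$ in the last two columns of the table. In each row the exponent
for $a_k$ is the larger of these two, so (S4) gives the first column.
Monotonicity in $N$ completes the first assertion of (ii). The second
follows from \eqref{l2} and (S4), since $\kappa$ is $p'/2$ for $c_k$,
$q/2$ for $d_k$, and the smaller of these for $a_k$.\qed

\begin{re}
The devices of this subsection are known. Random matrices were brought to
this problem by Kashin \cite{Ka77} and Gluskin \cite{Gl83}, and the
Gaussian decoupling in Step 1 is used in covariance estimation
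\cite{LV12}. For H\"older interpolation of widths, almost orthogonal
systems and the trace argument, see \cite{Ho79,Pin85,Vy08}. Lower bounds
by counting sign patterns go back to Warren \cite{Wa68}; see also
Malykhin \cite{Mal20}.
\end{re}

\section{Widths for polynomial weights and their perturbations}
Let $w\in\mathcal W_1\cap\mathcal W_2$ have the associated function
$\varphi(r)=r^\alpha\psi(r)$, where $\psi\in\mathcal V$ has both indices
zero. For example, $\psi$ may be constant or a normalized slowly varying
function. Then $\alpha_\varphi=\beta_\varphi=\alpha$. For
$\alpha\ne\delta$, Theorem \ref{main} applies with
$\alpha_\Phi=\beta_\Phi=\min(\alpha,\delta)$.

Zhang and Fang also treat the threshold $\alpha=d\lambda>0$, which lies
outside their main theorems. For Kolmogorov numbers they pass through
entropy numbers. The flat vectors above give a direct proof.

\begin{prop}
Let $1/p=1/p_2-1/p_1>0$, $\alpha=d/p$ and
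$\int_1^\infty\psi(r)^{-p}\,dr/r<\infty$. Then the numbers of the
embedding \eqref{emb} satisfy
\[
a_k\sim d_k\sim c_k\sim
\Big(\int_{k^{1/d}}^\infty\psi(r)^{-p}\,\frac{dr}r\Big)^{1/p}.
\]
\end{prop}
\begin{proof}
Put $h_M=(\sum_{i\ge M}\psi(2^i)^{-p})^{1/p}$. By Lemma \ref{pot},
$h_{(M-m)_+}\preceq2^{\varepsilon m}h_M$ for each $\varepsilon>0$ and all
$m\in\N_0$. The asserted order is that of $h_M$ when $2^{Md}\sim k$.

The projection onto the blocks $I_{j,i}$ with $2j+i<M$ has rank
$\preceq2^{Md}$. By H\"older's inequality, the projection onto the rest
of level $j$ has norm $\preceq2^{-j(\delta-d/p)}h_{(M-2j)_+}$. Since
$\delta-d/p=s_1-s_2>0$, summing the $\rho$th powers over $j$ gives the
upper estimate.

For the lower estimate choose $M$ with $2^{Md}\sim k$ and
$|I_{0,i}|\ge100k$ for all $i\ge M$. Given $F\subset Y$ of dimension less
than $k$, let $x_i$ be the vector \eqref{flatd} for the projection of $F$
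onto $I_{0,i}$. Given instead $E\subset X$ of codimension less than $k$,
let $x_i\in E$ be a vector \eqref{flatc} supported on $I_{0,i}$. Put
\[
x=\sum_{i=M}^L\varphi(2^i)^{-p/p_2}x_i,\qquad
S=\sum_{i=M}^L\psi(2^i)^{-p}.
\]
Then $\|x\|_X\preceq S^{1/p_1}$. The distance from $x$ to $F$ in the
first case, and $\|x\|_Y$ in the second, is $\succeq S^{1/p_2}$. Letting
$L\to\infty$ gives $d_k\succeq h_M$ and $c_k\succeq h_M$. Property (S4)
completes the proof.
\end{proof}

\begin{re}
As in \cite{ZF13}, nothing is asserted when
$\beta_\varphi\le\delta\le\alpha_\varphi$. In that case the number $\eta$
in the proof of Proposition \ref{sum} does not exist, and many blocks may
contribute equally.
\end{re}

\end{document}
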